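\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{\textbf{Stability and collisions of solitary electromagnetic waves in the
asymmetric oppositely-directed coupler}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the gap solitons of a coupler formed by a Kerr waveguide with
positive refraction and a linear waveguide with negative refraction. Kazantseva,
Maimistov and Ozhenko found these pulses and inferred their robustness from
simulations. We prove that all their pulses are linearly stable, whatever the
velocity and the power. A constant change of variables reduces the linearized
equations to one self-adjoint Dirac operator. It follows that a pulse has exactly one
internal mode, and that in the nonlinear equations a distortion of size
$\varepsilon$ keeps this order of size for times of order $1/\varepsilon$. Spectral
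stability persists when the pulse is slightly detuned from the center of the gap,
and it fails beyond an explicit detuning. The fastest head-on collision is also
solved in closed form. It is strongly inelastic: the energy of the weaker pulse is
multiplied by a factor between $3.6$ and $5.5$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two adjacent waveguides exchange light through the overlap of their
evanescent fields. If one of them has a positive refractive (PR) index and the other
a negative refractive (NR) index, the phase-matched waves carry energy in opposite
directions. Such an \textit{oppositely-directed coupler} has a spectral gap although
it is uniform. With a Kerr nonlinearity it is bistable \cite{LGM} and supports steady
pulses \cite{MGL}, which resemble the solitons of a Bragg grating \cite{CJ,AW}.

Kazantseva, Maimistov and Ozhenko \cite{KMO} showed that the NR channel need not be
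nonlinear. For this \textit{asymmetric} oppositely-directed coupler (AODC) they found
an exact pulse for each admissible velocity. From simulated collisions they concluded
that the pulses are robust, and that they collide almost elastically at large
relative velocity. Later papers treated more general traveling waves in
oppositely-directed couplers \cite{KMS} and the formation of pulses from an input
signal \cite{RM,KM}; see also the survey \cite{MK}. As far as we know, the evidence
for the stability of these pulses has remained numerical.

The obstacle is common to gap solitons. The Hamiltonian is unbounded in both
directions, so a soliton is not a constrained extremum of it, and complex eigenvalues
can occur. Oscillatory instabilities of Bragg solitons were indeed found by
perturbation theory and computation \cite{BPZ,DCT}. For symmetric coupled-mode
systems the linearization splits into two Dirac operators \cite{CP}, but these remain
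coupled and the spectrum is found numerically. Stability has been proved for the
integrable massive Thirring model, by means of a higher conservation law \cite{PS} or
a B\"acklund transformation \cite{CPS}. For the scalar Dirac nonlinearity there are
proofs of spectral stability at small amplitude \cite{BC,BCLM} and partial results at
finite amplitude \cite{ARSV}. A recent stability chart for generalized Thirring
models \cite{JKC} is numerical. None of these results covers the pulses of
\cite{KMO}. They lie at the center of the gap, far from the small-amplitude limit,
and their equations are neither symmetric nor believed to be integrable.

In this paper we solve the linear stability problem for these pulses. In suitable
variables the linearized equations contain two Dirac operators which differ by a
constant. This determines the structure of the spectrum and gives a nonnegative
integral of motion for the perturbations. With its help we prove linear stability at
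every velocity and a long-time estimate for the nonlinear equations. We then show
that slightly detuned pulses are spectrally stable and that pulses near the lower
edge of the gap are unstable. Finally, we find that the near-elasticity of collisions
does not extend to the highest relative velocities. All results are analytical.

\section{The model formulation}

\noindent We use the normalized equations of the lossless AODC \cite{KMO},
\begin{equation}
i(\partial_\zeta+\partial_\tau)Q_1+Q_2+r|Q_1|^2Q_1=0,\qquad
i(\partial_\zeta-\partial_\tau)Q_2-Q_1=0. \label{model}
\end{equation}
Here $Q_1$ and $Q_2$ are the envelopes in the PR and NR channels, $r>0$, and $\tau$
is the evolution variable. By the energy we mean the conserved integral
$\int(|Q_1|^2+|Q_2|^2)\,d\zeta$. For $|\beta|<1$ put $b=\sqrt{(1+\beta)/(1-\beta)}$ and
\begin{equation}
x=\frac{\zeta+\beta\tau}{\sqrt{1-\beta^2}},\qquad
t=\frac{\tau+\beta\zeta}{\sqrt{1-\beta^2}},\qquad
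Q_1=\sqrt{\frac br}\,u,\qquad Q_2=-\sqrt{\frac{b^3}{r}}\,v. \label{boost}
\end{equation}
Since $\partial_\tau\pm\partial_\zeta=b^{\pm1}(\partial_t\pm\partial_x)$, both $r$
and $\beta$ drop out of the equations:
\begin{equation}
i(u_t+u_x)-v+|u|^2u=0,\qquad i(v_t-v_x)-u=0. \label{uv}
\end{equation}

Let $0<\theta<\pi$, $\omega=\cos\theta$, $\kappa=\sin\theta$, and
\[
\varphi(x)=\arctan\Big(\tan\frac\theta2\,\tanh\kappa x\Big),\qquad
S(x)=\varphi'(x)=\frac{\kappa^2}{\omega+\cosh2\kappa x}.
\]
These functions obey
\begin{equation}
S=\cos2\varphi-\omega,\qquad S'=-2S\sin2\varphi,\qquad
\int S\,dx=\theta,\qquad\int S^2dx=\kappa-\omega\theta. \label{ident}
\end{equation}
By the first two identities, (\ref{uv}) has the solution
\begin{equation}
(u,v)=e^{-i\omega t}\,\mathbf U(x),\qquad
\mathbf U=(U,V)=2\sqrt S\,\big(e^{3i\varphi},e^{i\varphi}\big). \label{pulse}
\end{equation}
At $\omega=0$ we have $S=1/\cosh2x$, and (\ref{boost}), (\ref{pulse}) give all the
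pulses of \cite{KMO}, with the same parameter $\beta$ and up to a constant phase and
a shift. Their velocity is $-\beta$. The detuned pulses, $\omega\ne0$, are traveling
waves of a known type \cite{AW,KMS}.

Substituting $(u,v)=e^{-i\omega t}(\mathbf U+\eta)$ with $\eta=e^{3i\varphi}(w_1,w_2)$
and keeping the linear terms, we get
\begin{equation}
\begin{aligned}
i(\partial_t+\partial_x)w_1+(\omega+5S)w_1+4S\bar w_1-w_2&=0,\\
i(\partial_t-\partial_x)w_2+(\omega+3S)w_2-w_1&=0.
\end{aligned}\label{lin}
\end{equation}
The bar denotes complex conjugation. Note that the phase of the PR wave has been
factored out of \textit{both} channels. We write (\ref{lin}) as
$w_t=\mathcal L_\omega w$. The operator $\mathcal L_\omega$ is real-linear, and its
spectrum means that of its complexification in $L^2$. Its domain is the Sobolev space
$H^1$, with the squared norm $\int(|w|^2+|w_x|^2)\,dx$.

For a moving pulse the physical initial data are given at fixed $\tau$, that is, on
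the lines
\begin{equation}
t=\beta x+s,\qquad s=\tau\sqrt{1-\beta^2}. \label{lines}
\end{equation}
In the coordinates $(x,s)$ the operators $\partial_t\pm\partial_x$ become
$(1\mp\beta)\partial_s\pm\partial_x$. We call a pulse spectrally stable if the
generator of the evolution (\ref{lin}) in $s$ has purely imaginary spectrum. The
letters $c$ and $C$ denote positive constants, which may change from line to line.

\section{Analytical solution --- the spectrum of perturbations}\label{sec:spec}

\noindent Let $\omega=0$. We denote
\[
\nu=1/\sqrt3,\qquad m=2\nu,\qquad T=\tanh2x=\sin2\varphi,
\]
so that $S'=-2ST$, $T'=2S^2$ and $S^2+T^2=1$. The Bogoliubov transformation
$\psi_1=\nu(2w_1+\bar w_1)$, $\psi_2=w_2$ brings (\ref{lin}) to the form
\begin{equation}
\begin{aligned}
i(\partial_t+\partial_x)\psi_1+3S\psi_1&=\nu(2\psi_2-\bar\psi_2),\\
i(\partial_t-\partial_x)\psi_2+3S\psi_2&=\nu(2\psi_1-\bar\psi_1).
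\end{aligned}\label{psi}
\end{equation}
The coefficients $5S$ and $4S$ have combined into $\sqrt{5^2-4^2}\,S=3S$, which is
exactly the potential in the linear channel. The two channels now enter
symmetrically, so a splitting of the kind used in \cite{CP} becomes possible. Put
\[
\psi_1=X+iY,\qquad\bar\psi_2=X-iY,\qquad DX=-iX_x-3SX+m\bar X.
\]
The first equation of (\ref{psi}) and the conjugate of the second read
$\pm iX_t-Y_t=(D-\nu)X\pm i(D+\nu)Y$. Hence
\begin{equation}
X_t=(D+\nu)Y,\qquad Y_t=-(D-\nu)X. \label{XY}
\end{equation}
From now on we regard $X=X_1+iX_2$ and $Y=Y_1+iY_2$ as real two-component vectors.
Then
\begin{equation}
D=\begin{pmatrix}m-3S&\partial_x\\-\partial_x&-m-3S\end{pmatrix} \label{D}
\end{equation}
is a self-adjoint Dirac operator. By the spectral theorem, $\mathcal L_0$ is
equivalent to multiplication by the matrix
\begin{equation}
\begin{pmatrix}0&E+\nu\\ \nu-E&0\end{pmatrix},\qquad
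\text{with eigenvalues}\quad\lambda=\pm\sqrt{\nu^2-E^2}, \label{symbol}
\end{equation}
where $E$ runs over the spectrum of $D$. Stability therefore requires that $D$ have
no spectrum in $(-\nu,\nu)$.

The essential spectrum of $D$ is $|E|\ge m$. There are no eigenvalues with $|E|>m$,
since all nonzero solutions there oscillate at infinity without decay. Dirac
operators with a hyperbolic secant potential are known to have elementary
eigenfunctions at special parameter values \cite{HP}. In our case substitution gives
\begin{equation}
De_\pm=\pm\nu e_\pm,\qquad e_-=\sqrt S\,(\nu+S,\;T),\qquad
e_+=\sqrt S\,(-T,\;S-\nu). \label{epm}
\end{equation}

To count the eigenvalues we use oscillation theory. The equation $DX=EX$ is
\[
X_1'=-(E+m+3S)X_2,\qquad X_2'=(E-m+3S)X_1.
\]
For $|E|\le m$ it has, up to a factor, one solution bounded at $-\infty$. This
solution behaves there as $e^{x\sqrt{m^2-E^2}}(\cos a,-\sin a)$, where $\cos2a=E/m$
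and $0\le a\le\pi/2$. It is continuous in $E\in[-m,m]$, because $S$ decays
exponentially. Its polar angle $\vartheta$ obeys
\begin{equation}
\vartheta'=E+3S-m\cos2\vartheta,\qquad\vartheta(-\infty)=-a. \label{angle}
\end{equation}
Let $\Theta(E)=\vartheta(0)$. This function is continuous. It is strictly increasing,
since $(X_1\partial_EX_2-X_2\partial_EX_1)'=|X|^2$ for $|E|<m$. The reflection
$(X_1(x),X_2(x))\mapsto(X_1(-x),-X_2(-x))$ commutes with $D$. So the solution is
bounded on the whole line if and only if it is even or odd under this reflection,
that is, if and only if $\Theta(E)$ is a multiple of $\pi/2$.

The first components of $e_\pm$ are positive for $x<0$, while $e_-(0)=(1+\nu,0)$ and
$e_+(0)=(0,1-\nu)$. Thus
\begin{equation}
\Theta(-\nu)=0,\qquad\Theta(\nu)=\pi/2. \label{consecutive}
\end{equation}
The eigenvalues $\pm\nu$ are consecutive, and there is no spectrum between them.

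It remains to examine the edges of the gap. At $E=-m$ we have $X\to(0,-1)$ and
$X_1'=-3SX_2>0$ near $-\infty$, so that $\vartheta>-\pi/2$ there. The angle cannot
return to $-\pi/2$, where (\ref{angle}) gives $\vartheta'=3S>0$. Hence
\begin{equation}
-\pi/2<\Theta(-m)<0. \label{lower}
\end{equation}
At $E=m$ we take $\varphi\in(-\pi/4,0]$ as the independent variable, so that
$S=\cos2\varphi$. The function $y=X_2$ satisfies $y_\varphi=3X_1$, $y(-\pi/4)=0$ and
\[
y_{\varphi\varphi}+Py=0,\qquad P=9+4\sqrt3/S.
\]
We compare it with two elementary solutions of equations of the same form:
\[
y_0=-S\sin\varphi,\quad P_0=9+4/S;\qquad\quad
y_1=\sqrt S\,(3T^2-1),\quad P_1=25+1/S^2.
\]
Here $P_0<P<P_1$, since $P_1-P=(1/S-2\sqrt3)^2+4$. The Wronskians of $y$ with $y_0$
and $y_1$ vanish at $\varphi=-\pi/4$. By Sturm's comparison theorem, the polar angle
of $(y_\varphi/3,y)$ lies strictly between the corresponding angles for $y_0$ and
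$y_1$. The first zero of $y_0$ after $-\pi/4$ is $\varphi=0$, so its angle there is
$\pi$. The function $y_1$ has one zero in $(-\pi/4,0)$ and zero derivative at $0$, so
its angle there is $3\pi/2$. Therefore
\begin{equation}
\pi<\Theta(m)<3\pi/2. \label{upper}
\end{equation}

By (\ref{consecutive})--(\ref{upper}), $D$ has exactly three eigenvalues, $-\nu$,
$\nu$ and some $E_1\in(\nu,m)$. They are simple, and there is no nonzero bounded
solution at $E=\pm m$. At $E=\pm\nu$ the matrix (\ref{symbol}) is a Jordan block, and
$m^2-\nu^2=1$. We arrive at the following result.

\textit{The spectrum of $\mathcal L_0$ is purely imaginary. It consists of the
eigenvalue $0$ of algebraic multiplicity four, one pair of simple eigenvalues
$\pm i\mu_1$ with $\mu_1=\sqrt{E_1^2-1/3}\in(0,1)$, and the continuous spectrum
$\lambda=i\mu$, $|\mu|\ge1$. There are no embedded eigenvalues and no bounded modes at
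the edges $\lambda=\pm i$.}

The pair $\pm i\mu_1$ is the internal mode of the pulse. The kernel $\mathcal K$ of
$\mathcal L_0$ is spanned by $(X,Y)=(e_+,0)$ and $(0,e_-)$. Being two-dimensional, it
coincides with the span of the phase mode $\eta=i\mathbf U$ and the shift mode
$\eta=\mathbf U'$.

\section{Robustness of the moving pulse}\label{sec:rob}

\noindent We keep $\omega=0$ and fix $\beta$; the constants in this section may depend
on $\beta$. Equations (\ref{XY}) have the integral of motion
\begin{equation}
W=\int\big[DX\cdot(D-\nu)X+DY\cdot(D+\nu)Y\big]\,dx. \label{W}
\end{equation}
Like the higher integral of the Thirring model used in \cite{PS}, it contains one more
derivative than the Hamiltonian. Here, however, we have it only for the linearized
equations. On the spectrum of $D$ with the point $\pm\nu$ removed,
$E(E\mp\nu)\ge c(1+E^2)$. Since the graph norm of $D$ is equivalent to the $H^1$ norm,
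\begin{equation}
c\,d(w)^2\le W\le C\,d(w)^2,\qquad
d(w)=\min_{k\in\mathcal K}\|w-k\|_{H^1}. \label{coercive}
\end{equation}
The quantity $d(w)$ measures the distortion of the pulse, apart from a change of its
position and phase.

We have to transfer (\ref{coercive}) to the lines (\ref{lines}). By density it is
enough to consider smooth solutions with compactly supported data. If $w$ solves
(\ref{lin}), so do $w_t$ and the function $\tilde w$ that corresponds to $(DX,DY)$.
For these two solutions (\ref{lin}) gives the local conservation law
\[
(\partial_t+\partial_x)j_1+(\partial_t-\partial_x)j_2=0,\qquad
j_n=\tfrac12\operatorname{Im}\big(\tilde w_n\,\partial_t\bar w_n\big).
\]
The map $w_1\mapsto\psi_1$ preserves area, so $j_1+j_2=X_t\cdot DY-Y_t\cdot DX$. This
is the integrand of (\ref{W}). By the divergence theorem, the integral
\[
W_\beta=\int\big[(1-\beta)j_1+(1+\beta)j_2\big]_{t=\beta x+s}\,dx
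\]
equals $W$ for every $s$. After $\partial_sw$ is eliminated by means of (\ref{lin}),
its integrand is a quadratic form in $w$ and the derivative of $w$ along the line.
The coefficients of this form are bounded together with their derivatives.

Next we compare the norms of the data on different lines. For $p$ between $0$ and
$\beta$ let
\[
N(p)=\int\big[(1-p)|w_1|^2+(1+p)|w_2|^2\big]_{t=px}\,dx.
\]
Integration by parts and (\ref{lin}) give
\[
N'(p)=\int x\big[(\partial_t+\partial_x)|w_1|^2+(\partial_t-\partial_x)|w_2|^2\big]_{t=px}dx
=8\int xS\,\operatorname{Im}(w_1^2)\big|_{t=px}\,dx.
\]
As $xS$ is bounded, $|N'|\le CN$. So the $L^2$ norms of $w$ on the lines $t=0$ and
$t=\beta x$ are equivalent, and the same holds for the solution $w_t$. On either line
$\|w\|_{L^2}+\|w_t\|_{L^2}$ is equivalent to $\|w\|_{H^1}$, again by (\ref{lin}). The
passage from one line to the other is thus an isomorphism of $H^1$. It leaves the
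stationary solutions, which form $\mathcal K$, unchanged. Hence (\ref{coercive}) holds
for $W_\beta$ and the data on $s=0$. It then holds on every line (\ref{lines}),
because the equations do not depend on $s$. Conservation of $W_\beta$ gives the main
result.

\textit{Every pulse of \cite{KMO} is linearly stable. For each $|\beta|<1$ there is a
constant $C$ such that every $H^1$ solution of the linearized equations satisfies}
\begin{equation}
d\big(w(\tau)\big)\le C\,d\big(w(0)\big),\qquad-\infty<\tau<\infty. \label{linstab}
\end{equation}

Now consider the nonlinear equations (\ref{uv}) in the coordinates $(x,s)$, and regard
$W_\beta$ as a form in $\eta=e^{3i\varphi}w$. In the rest of this section all norms
are those of $H^1$. This space is an algebra, so Duhamel's formula shows that for
small $\eta$ the solution with the data $\mathbf U+\eta$ exists for $0\le s\le1$ and
stays within $C\|\eta\|$ of $\mathbf U$. At $s=1$ it equals $\mathbf U+\hat\eta$,
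where $\hat\eta$ differs from the linearized evolution of $\eta$ by $O(\|\eta\|^2)$.
Therefore
\[
W_\beta(\hat\eta)=W_\beta(\eta)+O(\|\eta\|^3).
\]

We then readjust the position and the phase, as is usual in modulation theory
\cite{Weinstein}. By the implicit function theorem there is a combination $g$ of a
shift and a phase rotation, both of size $O(\|\hat\eta\|)$, such that
$\eta^+=g(\mathbf U+\hat\eta)-\mathbf U$ is orthogonal to $i\mathbf U$ and
$\mathbf U'$ in the real $L^2$ product. For such perturbations (\ref{coercive}) shows
that $W_\beta$ is equivalent to the squared norm.

Write $\eta^+=g\hat\eta+(g\mathbf U-\mathbf U)$. Up to $O(\|\hat\eta\|^2)$ the second
term lies in $\mathcal K$, the null space of $W_\beta$. In $W_\beta(g\hat\eta)$ a
change of variables moves $g$ onto the coefficients of the form, and these change by
$O(\|\hat\eta\|)$. So no derivative is lost, and
$W_\beta(\eta^+)=W_\beta(\hat\eta)+O(\|\hat\eta\|^3)$.

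The equations are invariant under $g$, so the step can be repeated. Let the initial
perturbation have norm $\varepsilon$, and make the first adjustment at $s=0$. The
values $W^{(n)}$ of the form at $s=n$ satisfy
\[
W^{(0)}\le C_0\varepsilon^2,\qquad W^{(n+1)}\le W^{(n)}+C\big(W^{(n)}\big)^{3/2}.
\]
By induction, $W^{(n)}\le2C_0\varepsilon^2$ for $n\le c/\varepsilon$. Negative $s$ are
treated in the same way.

\textit{For each $|\beta|<1$ and all sufficiently small $\varepsilon$, a solution of
(\ref{model}) that starts at $H^1$ distance $\varepsilon$ from the pulse of \cite{KMO}
exists for $|\tau|\le c/\varepsilon$. Throughout this time it stays within
$C\varepsilon$ of a shifted and phase-rotated copy of that pulse.}

\section{Detuned pulses}\label{sec:det}

\noindent Let $\omega\in(-1,1)$ be arbitrary. For any $\beta$ the generator of
(\ref{lin}) is the sum of a constant-coefficient operator, skew-adjoint in an
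equivalent $L^2$ norm, and a decaying potential. So its spectrum off the imaginary
axis consists of isolated eigenvalues of finite multiplicity \cite{Kato}. The spectrum
is symmetric about both axes, because the equations are real-linear and invariant
under $w(x,t)\mapsto\bar w(-x,-t)$. For $\mathcal L_\omega$ the essential spectrum is
$\lambda=i\mu$, $|\mu|\ge1-|\omega|$, and all eigenvalues satisfy
$|\operatorname{Re}\lambda|\le4\max S<8$.

Put $\lambda=-i\mu$ and replace $(w_1,w_2,\bar w_1,-\bar w_2)$ by $e^{-i\mu t}y(x)$.
Then (\ref{lin}) becomes
\begin{equation}
y'=(A+SM)y,\qquad A=\begin{pmatrix}B(\mu+\omega)&0\\0&B(\mu-\omega)\end{pmatrix},
\qquad B(z)=i\begin{pmatrix}z&-1\\1&-z\end{pmatrix}, \label{ode}
\end{equation}
with $My=i(5y_1+4y_3,\,-3y_2,\,-4y_1-5y_3,\,3y_4)$. The matrix $B(z)$ has the
eigenvalues $ik$ and $-ik$, with the eigenvectors $(1,z-k)$ and $(z-k,1)$. Here
$k(z)=\sqrt{z^2-1}$ is the branch with $k\sim z$ at infinity, which is continuous in
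$\operatorname{Im}z\ge0$. From $z-k=1/(z+k)$ we see that $z-k=O(1/z)$, and that
$\operatorname{Im}k>\operatorname{Im}z$ when $\operatorname{Im}z>0$.

For $\operatorname{Im}\mu>0$ equation (\ref{ode}) has, at each infinity, a basis of
solutions asymptotic to those of $y'=Ay$, by Levinson's theorem for integrable
perturbations \cite{CL}. They all grow or decay faster than
$e^{\pm|x|\operatorname{Im}\mu}$. On the lines (\ref{lines}) the mode equals
$e^{-i\mu s}e^{-i\mu\beta x}y(x)$. As $|\beta|<1$, it is square integrable if and only
if $y$ is. Thus \textit{spectral stability does not depend on the velocity}, and it is
enough to study $\mathcal L_\omega$.

We begin with small detuning. Suppose that $\omega_n\to0$ and that there are
eigenfunctions $y^{(n)}$ with $\operatorname{Im}\mu_n>0$ and $|y^{(n)}(0)|=1$. We show
that this is impossible.

First, the sequence $\mu_n$ is bounded. Indeed, for large $|\mu|$ the matrix $A$ is
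diagonalized by $I+O(1/\mu)$. Let $y_\pm$ be the parts of an eigenfunction that belong
to the eigenvalues $\pm ik$. The matrix $M$ does not couple the components $1,3$ to the
components $2,4$. Together with $\operatorname{Im}k>0$ this gives
\[
\pm|y_\pm|'\le CS\big(|y_\pm|+|y_\mp|/|\mu|\big).
\]
Integrating from $\mp\infty$, we obtain $\sup|y_\pm|\le C|\mu|^{-1}\sup|y_\mp|$. For
large $|\mu|$ this forces $y=0$. So we may assume that $\mu_n\to\mu$.

The difference $\mathcal L_{\omega_n}-\mathcal L_0$ tends to zero in norm. Hence
$-i\mu$ lies in the spectrum of $\mathcal L_0$, and the total multiplicity near each
isolated eigenvalue is preserved \cite{Kato}. Near $\pm i\mu_1$ there is a single
eigenvalue, which is imaginary by symmetry. Near zero the total multiplicity is four,
and it is exhausted by $\lambda=0$ itself; see (\ref{chains}) below. Therefore $\mu$
is real and $|\mu|\ge1$.

The limit of the matrices $A_n$ now has imaginary eigenvalues. So for large $n$ we
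have $\|e^{A_nx}\|\le Ce^{|x|/4}$, and also $S\le Ce^{-3|x|/2}$. The function
$e^{-A_nx}y^{(n)}$ solves a linear equation whose coefficients are $O(e^{-|x|})$. It
therefore has limits $a_n^\pm$ at $\pm\infty$, with $c\le|a_n^\pm|\le C$, and
\[
y^{(n)}(x)=e^{A_nx}a_n^\pm+O(e^{-3|x|/4}),\qquad x\to\pm\infty,
\]
uniformly in $n$. Square integrability requires that $a_n^\pm$ be a combination of the
eigenvectors for $\pm ik(\mu_n+\omega_n)$ and $\pm ik(\mu_n-\omega_n)$. Passing to a
subsequence, we obtain a solution of (\ref{ode}) at $\omega=0$ such that
\begin{equation}
y(x)=e^{ik|x|}a^\pm+o(1),\quad x\to\pm\infty,\qquad a^\pm\ne0, \label{outgoing}
\end{equation}
where $k=k(\mu)$ is real.

In the variables of (\ref{XY}), now complexified, this solution obeys
$DX=\nu X+i\mu Y$ and $DY=-i\mu X-\nu Y$. The constant matrix on the right is
Hermitian. So two independent combinations $\chi$ of $X$ and $Y$ satisfy $D\chi=E\chi$,
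with $E=\pm\sqrt{\mu^2+\nu^2}$. If $|\mu|=1$, they are bounded solutions at $E=\pm m$,
and they vanish by Sec.~\ref{sec:spec}. If $|\mu|>1$, we use the fact that
$\operatorname{Im}(\bar\chi_1\chi_2)$ does not depend on $x$. By (\ref{outgoing}),
$\chi_2=\mp ik\chi_1/(E+m)+o(1)$ at $\pm\infty$, and therefore
\[
-\frac{k}{E+m}\lim_{x\to+\infty}|\chi_1|^2=\frac{k}{E+m}\lim_{x\to-\infty}|\chi_1|^2.
\]
Both limits vanish, for each of the two combinations. In either case $a^\pm=0$, which
contradicts (\ref{outgoing}).

\textit{There is $\omega_0>0$ such that the pulses with $|\omega|<\omega_0$ are
spectrally stable at every velocity.}

Stability does not extend over the whole gap. To see this we follow the passage of
eigenvalues through the origin, a mechanism studied for other gap solitons in
\cite{BPZ,BCS}. We let $\mathcal L_\omega$ act on $\eta$. Differentiating the family
(\ref{boost}), (\ref{pulse}) with respect to $\omega$ and $\beta$ at $\beta=0$, we find
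\begin{equation}
\begin{gathered}
\mathcal L_\omega e_j=0,\qquad\mathcal L_\omega h_j=e_j,\qquad j=1,2,\\
e_1=-i\mathbf U,\quad e_2=\mathbf U',\quad h_1=\partial_\omega\mathbf U,\quad
h_2=\big(\tfrac12U,\tfrac32V\big)-i\omega x\mathbf U.
\end{gathered}\label{chains}
\end{equation}
The vectors $e_1,e_2$ span the kernel, since at $\mu=0$ only two independent solutions
of (\ref{ode}) decay at $+\infty$. The operator $\mathcal L_\omega$ is Fredholm of
index zero, and it is skew with respect to the form
$\Omega(\eta,\tilde\eta)=\operatorname{Im}\int\bar\eta\cdot\tilde\eta\,dx$. Hence its
range is given by the two conditions $\Omega(e_j,\cdot)=0$. In particular
$\Omega(e_i,e_j)=0$, and the matrix $G_{ij}=\Omega(e_i,h_j)$ is symmetric. Using
$\bar U'U=2S'-12iS^2$, $\bar V'V=2S'-4iS^2$ and (\ref{ident}), we get
\begin{equation}
G=\begin{pmatrix}-4/\kappa&8\theta\\8\theta&16\omega\theta-12\kappa\end{pmatrix},
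\qquad\det G=-16\Delta,\qquad\Delta(\theta)=4\theta^2+4\theta\cot\theta-3.
\label{Delta}
\end{equation}

For $\theta\le\pi/2$ we have $\theta\cot\theta\ge\cos\theta\ge1-\theta^2/2$, so
$\Delta>0$. For $\pi/2\le\theta\le3\pi/4$ we have $\Delta\ge4\theta(\theta-1)-3>0$.
For $\theta\ge3\pi/4$ the derivative of $\Delta/(4\theta)$ is
$3/(4\theta^2)-\cot^2\theta<0$, and $\Delta\to-\infty$ as $\theta\to\pi$. Thus
$\Delta$ has exactly one zero, $\theta_*\approx2.76$, and changes sign there. Put
$\omega_*=\cos\theta_*$.

For small $\lambda$ we apply the Lyapunov--Schmidt reduction to
$(\mathcal L_\omega-\lambda)\eta=0$. Adding kernel vectors to $h_j$ does not change
$G$, so we may take $h_j$ in a chosen complement of the kernel. The range component of
the equation gives $\eta=\sum_ja_j[e_j+\lambda h_j+O(\lambda^2)]$. The two remaining
conditions are
\[
\Omega\big(e_i,(\mathcal L_\omega-\lambda)\eta\big)
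=-\lambda^2\sum_j\big[G_{ij}+O(\lambda)\big]a_j=0.
\]
So the nonzero eigenvalues near the origin, with their algebraic multiplicities, are
the zeros of a determinant $F(\lambda,\omega)$ with $F(0,\omega)=\det G$. This function
is analytic in $\lambda$, real for real $\lambda$, and continuous in $\omega$.

Let $n(\omega)$ be the number of positive eigenvalues, counted with multiplicity. They
are less than $8$, and nonreal eigenvalues come in conjugate pairs. So the parity of
$n(\omega)$ is locally constant wherever $\det G\ne0$. At $\omega_*$ choose a small
$\lambda_0>0$ with $F(\lambda_0,\omega_*)\ne0$. As $\omega$ passes $\omega_*$,
$F(0,\omega)$ changes sign and $F(\lambda_0,\omega)$ does not. The number of
eigenvalues in $(0,\lambda_0)$ therefore changes parity, while the number in
$(\lambda_0,8)$ keeps its parity. By Sec.~\ref{sec:spec}, $n(0)=0$. Hence $n(\omega)$
is odd for all $\omega<\omega_*$.

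\textit{The pulses with $-1<\omega<\omega_*\approx-0.93$ have a positive eigenvalue.
They are spectrally unstable at every velocity.}

\section{Collision of fast pulses}\label{sec:col}

\noindent We return to $\omega=0$ and consider the head-on collision of two pulses
with the parameters $\beta$ and $-\beta$. It was simulated in \cite{KMO} for
$\beta=0.7$. We solve it in the limit $\beta\to1$. Put
\[
\delta=1/b,\qquad\ell=\delta^{-1/2},\qquad(\xi,\sigma)=(\zeta,\tau)/\sqrt{1-\beta^2},
\]
and define $u,v$ by (\ref{boost}). Then $x=\xi+\beta\sigma$, and the equations are
\[
i(\partial_\sigma+\partial_\xi)u=(1+\beta)(v-|u|^2u),\qquad
i(\partial_\sigma-\partial_\xi)v=(1+\beta)\delta^2u.
\]
As the initial data at $\sigma=-\ell$ we take the sum of the two pulses with a relative
phase $\alpha$:
\begin{equation}
u=U(x)+\delta e^{i\alpha}U(\tilde x),\qquad
v=V(x)+\delta^3e^{i\alpha}V(\tilde x),\qquad\tilde x=\xi-\beta\sigma. \label{two}
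\end{equation}
Both pulses have a width of order one in $\xi$, and their separation $2\beta\ell$ tends
to infinity. We want the field at $\sigma=\ell$, when they have passed through each
other and are equally far apart again.

Write $u=U(x)+\delta e^{3i\varphi(x)}w$ and $v=V(x)+\delta^3\rho$, where $w$ is now a
scalar. The exact equations for $w$ and $\rho$ are
\begin{equation}
\begin{gathered}
i(\partial_\sigma+\partial_\xi)w=(1+\beta)(-5Sw-4S\bar w+R),\qquad
i(\partial_\sigma-\partial_\xi)\rho=(1+\beta)e^{3i\varphi}w,\\
R=\delta^2e^{-3i\varphi}\rho-2\delta\sqrt S\,(2|w|^2+w^2)-\delta^2|w|^2w.
\end{gathered}\label{wrho}
\end{equation}
If $R$ is omitted, the quantity $(2w+\bar w)e^{-3i\varphi(x)}$ is constant along each
characteristic $\xi-\sigma=\mathrm{const}$. Since $|w|\le|2w+\bar w|\le3|w|$, this
reduced evolution has norm at most $3$ in both $L^2$ and $L^\infty$.

Let $\|\cdot\|$ be the larger of these two norms. As long as
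$\|w\|\le3\|U\|+1$ and $|\sigma|\le\ell$, the second equation of (\ref{wrho}) gives
$\|\rho\|=O(\ell)$, and hence $\|R\|=O(\delta)$. By Duhamel's formula, $w$ differs from
the reduced solution by $O(\delta\ell)=O(\delta^{1/2})$. For small $\delta$ this
improves the assumed bound on $\|w\|$. So the solution exists, and the estimates hold,
on the whole interval $|\sigma|\le\ell$.

Let $f=e^{i\alpha}U(\tilde x)$ be the incoming profile. Along a characteristic
$\tilde x$ changes by $2(1-\beta)\ell\to0$. On each fixed characteristic the values of
$\varphi$ at $\sigma=\mp\ell$ tend to $\mp\pi/4$. In the limit, therefore,
\[
w_{\rm in}=e^{3\pi i/4}f,\qquad
2w_{\rm out}+\bar w_{\rm out}=-i(2w_{\rm in}+\bar w_{\rm in}).
\]
This gives $w_{\rm out}=-i(5w_{\rm in}+4\bar w_{\rm in})/3$, and the outgoing profile
$f_{\rm out}=e^{3\pi i/4}w_{\rm out}$ is
\begin{equation}
f_{\rm out}=-\tfrac13\big(5f+4i\bar f\,\big). \label{out}
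\end{equation}
The convergence holds in $L^2$, by dominated convergence. In the original variables the
field differs from the undisturbed strong pulse by
$(br)^{-1/2}(e^{3i\varphi}w,-\delta\rho)$, and $\delta\|\rho\|\to0$. Finally,
$|f_{\rm out}|^2=(41|f|^2+40\operatorname{Im}f^2)/9$, while
\[
\int|U|^2dx=2\pi,\qquad\int U^2dx=4\int_{-\pi/4}^{\pi/4}e^{6i\varphi}d\varphi=-\frac43.
\]

\textit{As $\beta\to1$, the field at $\sigma=\ell$ equals the undisturbed strong pulse
plus $(br)^{-1/2}[(f_{\rm out},0)+o(1)]$, with the error measured in $L^2(d\xi)$. The
ratio of the energy of this second term to the energy of the incoming weak pulse tends
to}
\begin{equation}
\frac{41}{9}-\frac{80}{27\pi}\sin2\alpha. \label{gain}
\end{equation}

This number lies between $3.6$ and $5.5$ for every relative phase. The strong pulse
acts as a parametric amplifier. It multiplies the amplitude of the weak wave by $5/3$
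and adds a phase-conjugated copy with the amplitude $4/3$. The result is consistent
with the observation in \cite{KMO} that only the weaker pulse is visibly changed at
$\beta=0.7$. It shows that the change does not die out at higher speed.

\section{Conclusion}

\noindent We have proved that the solitary waves found in \cite{KMO} are linearly
stable at all velocities. The reason is that, at the center of the gap, a Bogoliubov
transformation makes the perturbation equations of the asymmetric coupler symmetric.
They then reduce to the self-adjoint operator (\ref{D}), whose eigenvalues
$\pm1/\sqrt3$ are consecutive. Each pulse has exactly one internal mode. In the
nonlinear equations a distortion of size $\varepsilon$ keeps this order of size for
times of order $1/\varepsilon$.

The robustness has two limits. Spectral stability holds in a band of frequencies
around the center of the gap, but it fails for $\omega<\omega_*$, where $\omega_*$ is
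fixed by the zero of (\ref{Delta}). Also, the fastest head-on collisions are far from
elastic, since the weaker pulse is amplified by the factor (\ref{gain}).

We have not estimated the width $\omega_0$ of the stable band, and oscillatory
instabilities outside it are not excluded. Nonlinear stability for unlimited times,
the later evolution of the amplified pulse and the effect of losses require separate
study.

\end{document}
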